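# A Short Proof of Sewell's Macrostatistical Theorem on Nonequilibrium Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sewell has derived three properties of reservoir driven quantum systems from hypotheses of regression, local equilibrium and chaoticity: position dependent Onsager relations, an Onsager-Machlup law for the hydrodynamical fluctuations, and a criterion for long range correlations. We give a short, self-contained proof of all three. It rests on two observations. First, a local bilinear form is fixed by its scaling limits at points, as one sees from a nested ball argument. Second, the fluctuation field lies in the closed linear span of the past values of the stochastic current, as one sees by differentiating one scalar function. No structure theorem for distributions, stochastic integral or characteristic functional is needed.

## 1. Introduction

A body placed between reservoirs that are out of equilibrium with one another may settle into a state that resembles equilibrium in each small region but has correlations extending across the whole sample. The classical theory of fluctuations, due to Onsager [1] and Onsager and Machlup [2], concerns the neighbourhood of equilibrium. Far from it, rigorous results have come largely from stochastic lattice gases, such as the symmetric exclusion process [3, 4]. For one conserved quantity, a general equation for the correlations has also been obtained from macroscopic fluctuation theory [5].

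Sewell [6, 7] proposed a model-independent treatment of quantum systems with several conserved quantities. He takes the hydrodynamical fluctuations to converge to a classical process, on which he imposes

(A) a regression hypothesis, which identifies their secular motion with the linearized hydrodynamics;

(B) local equilibrium conditions on their two-point functions; and

(C) a chaoticity condition on the residual, stochastic, part of the current.

The main theorem of [7] draws the following conclusions for systems governed by nonlinear diffusion.

(I) The static correlations are of long range unless the entropy and the transport coefficients satisfy certain explicit identities along the stationary profile.

(II) The matrix of transport coefficients is symmetric at every point.

(III) The fluctuations form a Gaussian Markov process, which obeys a Langevin equation and is determined by the phenomenological data.

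Our purpose is to prove this theorem more simply. Its precise form consists of Props. 3.3, 4.1, 4.3, 5.1 and 5.2 below. These correspond, in order, to Prop. 4.1, Cor. 5.4 and Props. 5.5, 6.1 and 6.2 of [7]. No result of that paper is used.

The proof in [7] is, to our knowledge, the only full treatment so far. The earlier letter [6] assumes the Markov property and does not treat (II), while the later accounts [8, 9] refer to [7] for the main steps. Those steps occupy four appendices. They comprise a calculation of the noise covariance, a functional equation in time, an application of two of Schwartz's structure theorems, and a study of the characteristic functional of a stochastic convolution.

We replace this apparatus by two lemmas. Lemma 3.2 identifies a local bilinear form from its pointwise scaling limits. It is a bilinear relative of Łojasiewicz's theorem that a distribution is determined by its point values when these exist everywhere [10], but we prove it directly. We use a self-reproducing mollifier, of the kind employed by Moinat and Weber [11], and the nested selection familiar from Goursat's proof of Cauchy's theorem.

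Lemma 4.2 retains from Duhamel's formula only the information that its integral term belongs to a certain subspace. The moving test function in its proof is a standard device for generalized Ornstein-Uhlenbeck processes [12]. The idea of then sending the initial time to the remote past is already in [6, 7].

The article is arranged as follows. Section 2 sets out the hypotheses, and Sections 3, 4 and 5 establish (II), (III) and (I), respectively. Section 6 contains some concluding remarks. The two lemmas just described are proved in the Appendices.

## 2. The Model and the Hypotheses

**2.1. The Hydrodynamical Picture.** The system occupies a bounded open connected region $\Omega\subset\mathbb R^d$. We put $\mathcal D=C_c^\infty(\Omega;\mathbb R^m)$ and $\mathcal D_V=C_c^\infty(\Omega;\mathbb R^m\otimes\mathbb R^d)$, and write $(\cdot,\cdot)$ for the $L^2$ inner product of functions of either kind. Matrices act on the factor $\mathbb R^m$, and a repeated spatial index $\mu$ is summed.

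The $m$ conserved densities obey the equation $\partial_tq_t=\nabla\cdot(\tilde K(q_t)\nabla q_t)$, whose stationary solution we denote by $q$. The functions $\tilde K$, $q$ and the equilibrium entropy density are smooth. Let $J(x)$ be minus the inverse of the Hessian of the entropy density at $q(x)$. This is a symmetric, positive definite matrix. We define

$$A=\tilde K(q),\qquad K=AJ,\qquad (B_\mu)_{kl}=\sum_{r}\frac{\partial\tilde K_{kr}}{\partial q_l}(q)\,\partial_\mu q_r. \tag{2.1}$$

Thus $K$ is the matrix of transport coefficients, denoted by $K_\theta$ in [7]. A small perturbation $\chi$ of $q$ carries the current $(\mathcal K\chi)_\mu=-A\partial_\mu\chi-B_\mu\chi$ and evolves under $\mathcal L=-\nabla\cdot\mathcal K$. Marking formal adjoints by a star, we have

$$\mathcal L\chi=\partial_\mu(A\partial_\mu\chi+B_\mu\chi),\qquad \mathcal L^\star f=\mathcal K^\star\nabla f=\partial_\mu(A^T\partial_\mu f)-B_\mu^T\partial_\mu f. \tag{2.2}$$

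Let $\mathcal X$ be a locally convex space of smooth $\mathbb R^m$-valued functions on $\Omega$ that is stable under $\mathcal L^\star$ and contains $\mathcal D$ continuously. We suppose that $\nabla$ maps it continuously into $L^2(\Omega,|K|dx)$, where $|K|$ is the operator norm. The stability assumption is the following.

**(S)** $\mathcal L^\star$ generates a semigroup $T_t^\star$ on $\mathcal X$. For each $f\in\mathcal X$, the curve $t\mapsto T_t^\star f$ is differentiable for $t\ge0$, with derivative $\mathcal L^\star T_t^\star f$, and tends to zero as $t\to\infty$.

**Comment.** The formulation of [7] is the case $\mathcal X=\mathcal D$. We admit larger spaces because even the heat semigroup fails to preserve compact supports. When the boundary and the coefficients are smooth, the natural choice is the *Dirichlet space* of those $f\in C^\infty(\overline\Omega;\mathbb R^m)$ for which every $(\mathcal L^\star)^nf$, $n\geq0$, vanishes on $\partial\Omega$. The proofs are the same for every choice.

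**2.2. The Fluctuation Fields.** We start from the classical limit process, whose existence is a standing assumption of Sections 4–6 of [7]. It consists of the fluctuation field $\xi_t(f)$, $f\in\mathcal D$, and the time-integrated current $\zeta_{t,s}(g)$, $g\in\mathcal D_V$. These are real, centred, square integrable random variables. They are jointly stationary, measurable in time, and linear and mean square continuous in the test functions. They satisfy

$$\zeta_{t,s}=\zeta_{t,u}+\zeta_{u,s},\qquad \xi_t(f)-\xi_s(f)=\zeta_{t,s}(\nabla f).$$

We write $E$ for the expectation, $\|\cdot\|$ for the mean square norm, and $W(f,h)=E(\xi_0(f)\xi_0(h))$ for the static two-point function.

In accordance with (A), the stochastic current is defined by subtracting the linearized hydrodynamical current:

$$\tilde\zeta_{t,s}(g)=\zeta_{t,s}(g)-\int_s^t\xi_u(\mathcal K^\star g)\,du. \tag{2.3}$$

It inherits the stationarity, additivity and mean square continuity of $\zeta$. By Eq. (2.2), the conservation law becomes

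$$\xi_t(f)-\xi_s(f)=\int_s^t\xi_u(\mathcal L^\star f)\,du+w_{t,s}(f),\qquad w_{t,s}(f):=\tilde\zeta_{t,s}(\nabla f). \tag{2.4}$$

If $\mathcal X$ is larger than $\mathcal D$, we require $\xi$ to be defined on $\mathcal X$, with the properties just listed, and Eq. (2.4) to hold there. In that case $\tilde\zeta_{t,s}(\nabla f)$ is understood by the continuous extension described after Prop. 4.1, whose proof makes no use of Eq. (2.4).

Sewell also postulates that $E(\xi_t(f)|\xi_s)=\xi_s(T^\star_{t-s}f)$ for $t\geq s$. We do not assume this, since it will be proved in Prop. 4.3.

**2.3. Local Equilibrium and Chaoticity.** For a test function $f$ of either kind, put

$$f_{x,\epsilon}(y)=\epsilon^{-d/2}f\big((y-x)/\epsilon\big).$$

We take the origin of coordinates to lie in $\Omega$. This convention is tacit in [7]: without it, all these functions would vanish near the point $x$ that they are meant to probe.

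The local equilibrium conditions state that, for all $x\in\Omega$, $f,h\in\mathcal D$ and $g,g'\in\mathcal D_V$, as $\epsilon\downarrow0$,

**(L.1)** $\quad W(f_{x,\epsilon},h_{x,\epsilon})\to(f,J(x)h)$;

**(L.2)** $\quad \epsilon^2\big[W(\mathcal L^\star f_{x,\epsilon},h_{x,\epsilon})-W(\mathcal L^\star h_{x,\epsilon},f_{x,\epsilon})\big]\to0$;

**(L.3)** $\quad \epsilon^{-2}E\big(\tilde\zeta_{\epsilon^2,0}(g_{x,\epsilon})\,\tilde\zeta_{\epsilon^2,0}(g'_{x,\epsilon})\big)\to2(g,K(x)g')$.

These are Eqs. (4.14), (4.15) and a special case of Eq. (5.20) of [7]. No uniformity in $x$ is assumed. They extend to all test functions on $\mathbb R^d$, because $f_{x,\epsilon}=(f_{0,\delta})_{x,\epsilon/\delta}$ and $f_{0,\delta}$ is supported in $\Omega$ for small $\delta$.

The chaoticity conditions are the following.

**(C.1)** The process $\tilde\zeta$ is Gaussian.

**(C.2)** $\tilde\zeta_{t,s}(g)$ and $\tilde\zeta_{t',s'}(g')$ are uncorrelated if the intervals $(s,t)$ and $(s',t')$ are disjoint.

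**(C.3)** They are also uncorrelated if $g$ and $g'$ have disjoint supports.

## 3. Local Forms and the Generalized Onsager Relations

**3.1. Scaling Limits of Bilinear Forms.** Let $G$ be a separately continuous bilinear form on $C_c^\infty(\Omega;\mathbb R^p)$. We call it *local* if $G(f,h)=0$ whenever $f$ and $h$ have disjoint supports. We say that it has the *value* $M$ at $x$, where $M$ is a $p$-by-$p$ matrix, if

$$\lim_{\epsilon\downarrow0}G(f_{x,\epsilon},h_{x,\epsilon})=(f,Mh)\qquad\forall\, f,h\in C_c^\infty(\mathbb R^d;\mathbb R^p).$$

**Lemma 3.1.** *Let $G$ have the value $M$ at $x$. If $\epsilon_n\downarrow0$, and $f_n\to f$ and $h_n\to h$ in $C_c^\infty(\mathbb R^d;\mathbb R^p)$, then*

$$G\big((f_n)_{x,\epsilon_n},(h_n)_{x,\epsilon_n}\big)\to(f,Mh).$$

**Proof.** We use the Banach-Steinhaus theorem in the following form [13, Ch. 2]: if continuous linear functionals $\lambda_n$ on a Fréchet space converge pointwise to $\lambda$, and $v_n\to v$, then $\lambda_n(v_n)\to\lambda(v)$.

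All the functions concerned lie in the Fréchet space of smooth functions supported in one closed ball. On this space $G_n(v,v'):=G(v_{x,\epsilon_n},v'_{x,\epsilon_n})$ is defined for large $n$. The theorem, applied to $G_n(v,\cdot)$, gives $G_n(v,h_n)\to(v,Mh)$ for every $v$. Applied again, to $G_n(\cdot,h_n)$, it gives the assertion. ∎

The next lemma, which is proved in Appendix A, will serve for both the current and the field.

**Lemma 3.2.** *If $G$ is local and has the value $M(x)$ at every $x\in\Omega$, where $M$ is continuous, then*

$$G(f,h)=\int_\Omega f(x)\cdot M(x)h(x)\,dx.$$

**Comment.** At the corresponding point of [7], the form is expanded as a sum of terms involving derivatives of $f$ and $h$, and these are discarded on the ground that they diverge under scaling. That step needs further argument, since the expansion is not unique and divergent terms can cancel through integration by parts. Our proof makes no such expansion.

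**3.2. The Reciprocity Relations.**

**Proposition 3.3.** *Conditions (L.1) and (L.2) imply that $K_{kl}(x)=K_{lk}(x)$ for all $x\in\Omega$ and all $k,l$.*

**Proof.** We freeze the coefficients, as in [7]. By Eq. (2.2), $\epsilon^2\mathcal L^\star f_{x,\epsilon}=(f^\epsilon)_{x,\epsilon}$, where

$$f^\epsilon(y)=A^T(x+\epsilon y)\,\Delta f(y)+\epsilon\,(\partial_\mu A-B_\mu)^T(x+\epsilon y)\,\partial_\mu f(y).$$

As $\epsilon\downarrow0$, this test function tends to $A^T(x)\Delta f$. Hence, by (L.1) and Lemma 3.1,

$$\epsilon^2W(\mathcal L^\star f_{x,\epsilon},h_{x,\epsilon})\to(A^T(x)\Delta f,J(x)h)=(\Delta f,K(x)h).$$

Take $f=\varphi e_k$ and $h=\varphi e_l$, where $\varphi$ is a nonzero scalar test function and $e_k,e_l$ are coordinate vectors. The limit is then $-K_{kl}(x)\int|\nabla\varphi|^2$, and by (L.2) it is symmetric in $k$ and $l$. ∎

## 4. The Stochastic Current and the Onsager-Machlup Process

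From now on, all the hypotheses of Section 2 are in force.

**4.1. The Two-Point Function of the Current.**

**Proposition 4.1.** *For $g,g'\in\mathcal D_V$, $s\le t$ and $s'\le t'$,*

$$E\big(\tilde\zeta_{t,s}(g)\tilde\zeta_{t',s'}(g')\big)=2(g,Kg')\,\big|[s,t]\cap[s',t']\big|, \tag{4.1}$$

*where the last factor is the length of the intersection.*

**Proof.** By additivity, stationarity and (C.2), the function $t\mapsto\|\tilde\zeta_{t,0}(g)\|^2$ is additive on $\mathbb R_+$. Being nonnegative, it is monotone and therefore linear.

Put $\Gamma(g,g')=E(\tilde\zeta_{1,0}(g)\tilde\zeta_{1,0}(g'))$. By polarization and stationarity, the left side of Eq. (4.1) equals $(t-s)\Gamma(g,g')$ when the two intervals coincide. In general, we cut the intervals at each other's endpoints and use (C.2) to obtain $\Gamma(g,g')\,|[s,t]\cap[s',t']|$.

Now (C.3) says that $\Gamma$ is local, and (L.3) says that its value at $x$ is $2K(x)$. Lemma 3.2, with $p=md$, completes the proof. ∎

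It follows that $\tilde\zeta_{t,s}$ extends by mean square continuity from $\mathcal D_V$ to $L^2(\Omega,|K|dx)$, in which $\mathcal D_V$ is dense. The extension preserves Eq. (4.1) and (C.1). Thus $w$ is a generalized Wiener process, namely a centred Gaussian process with

$$E\big(w_{t,s}(f)w_{t',s'}(h)\big)=2Q(f,h)\,\big|[s,t]\cap[s',t']\big|,\qquad Q(f,h):=(\nabla f,K\nabla h), \tag{4.2}$$

for $f,h\in\mathcal X$. Eq. (2.4) is therefore the Langevin equation $d\xi_t=\mathcal L\xi_t\,dt+dw_t$.

**4.2. The Gaussian and Markov Properties.** For a time interval $I$, let $H_I$ be the mean square closure of the linear span of the variables $w_{b,a}(f)$ with $[a,b]\subset I$ and $f\in\mathcal X$. The following lemma is proved in Appendix B.

**Lemma 4.2.** *For $f\in\mathcal X$ and $s\le t$,*

$$\xi_t(f)-\xi_s(T^\star_{t-s}f)\in H_{[s,t]}. \tag{4.3}$$

**Proposition 4.3.** *(1) The processes $\xi$ and $w$ are jointly Gaussian. For each $s$, the family $\{w_{b,a}:s\le a\le b\}$ is independent of $\xi_{\le s}:=\{\xi_u:u\le s\}$.*

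*(2) The process $\xi$ is Markovian, and*

$$E\big(\xi_t(f)\,|\,\xi_{\le s}\big)=\xi_s(T^\star_{t-s}f)\qquad\forall\, t\ge s. \tag{4.4}$$

**Proof.** By stationarity and (S),

$$\|\xi_s(T^\star_{t-s}f)\|^2=W(T^\star_{t-s}f,T^\star_{t-s}f)\to0\qquad\text{as } s\to-\infty.$$

Hence Eq. (4.3) yields $\xi_t(f)\in H_{(-\infty,t]}$. The space $H_{\mathbb R}$ consists of centred, jointly Gaussian variables. Its subspaces $H_{(-\infty,s]}$ and $H_{[s,\infty)}$ are orthogonal, by Eq. (4.2), and therefore independent. This proves (1).

By Eq. (4.3), every $\xi_t(f)$ with $t\ge s$ is the sum of $\xi_s(T^\star_{t-s}f)$ and an element of $H_{[s,\infty)}$. Those elements are centred and jointly independent of $\xi_{\le s}$. Consequently the conditional law of the future, given $\xi_{\le s}$, depends only on $\xi_s$, and its mean is given by Eq. (4.4). ∎

## 5. Long Range Spatial Correlations

**5.1. The Static Two-Point Function.** By Eq. (4.4) and stationarity,

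$$E\big(\xi_t(f)\xi_s(h)\big)=W(T^\star_{t-s}f,h)\qquad\forall\, t\ge s. \tag{5.1}$$

The law of the Gaussian process $\xi$ is thus fixed once $W$ is known.

**Proposition 5.1.** *For $f,h\in\mathcal X$,*

$$W(\mathcal L^\star f,h)+W(f,\mathcal L^\star h)=-2Q(f,h) \tag{5.2}$$

*and*

$$W(f,h)=2\int_0^\infty\big(\nabla T_t^\star f,K\nabla T_t^\star h\big)\,dt. \tag{5.3}$$

**Comment.** In unsmeared form, Eq. (5.2) reads

$$(\mathcal L\otimes I+I\otimes\mathcal L)W(x,x')=2\nabla\cdot\big(K(x)\nabla\delta(x-x')\big).$$

Eq. (5.3) shows that $w$ is nontrivial, since otherwise $W$ would vanish, contrary to (L.1).

**Proof of Prop. 5.1.** We evaluate $\|\xi_t(f)-\xi_0(f)\|^2$ for small $t>0$ in two ways. By Eq. (5.1), it equals

$$2W(f-T_t^\star f,f)=-2t\,W(\mathcal L^\star f,f)+o(t).$$

On the other hand, the integral in Eq. (2.4) has norm $O(t)$, while $\|w_{t,0}(f)\|^2=2tQ(f,f)$. So the same quantity equals $2tQ(f,f)+O(t^{3/2})$.

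Hence $W(\mathcal L^\star f,f)=-Q(f,f)$. Since $W$ and $Q$ are symmetric, Eq. (5.2) follows by polarization. That equation gives

$$\frac{d}{dt}W(T_t^\star f,T_t^\star h)=-2Q(T_t^\star f,T_t^\star h).$$

On integrating over $\mathbb R_+$ and using (S), we obtain Eq. (5.3). ∎

**5.2. The Criterion for Long Range.** Any finite microscopic distance shrinks to zero on the hydrodynamical scale. The correlations are accordingly said to be of *long range* if $W$ is not local on $\mathcal D$, that is, if its kernel is not supported on the diagonal of $\Omega^2$. We define the matrix-valued functions

$$\Psi_\mu=(B_\mu-\partial_\mu A)J,\qquad \Phi=\Delta K+\partial_\mu\Psi_\mu. \tag{5.4}$$

By Eq. (2.1) and the chain rule, these are the functions $\Psi_q$ and $\Phi_q$ of Eqs. (6.7) and (6.6) of [7].

**Proposition 5.2.** *The static correlations of $\xi$ are of long range unless, throughout $\Omega$, $\Phi$ vanishes and each $\Psi_\mu$ is symmetric.*

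**Comments.** (1) The statement of Prop. 6.2 of [7] has "symmetric" where "not symmetric" is intended, as the proof there makes clear. Indeed, $\Psi_\mu=0$ at equilibrium.

(2) The exceptional case requires differential identities between the entropy and the transport coefficients, which are independent data. This is the sense in which long range correlations are called generic in [7].

(3) If $m=1$, then $\Psi_\mu=0$ and the criterion is $\Delta K\not\equiv0$, in agreement with [5]. For the exclusion process in one dimension, $K=q(1-q)$ and $q=a+bx$, so that $\Phi=-2b^2$.

**Proof of Prop. 5.2.** Suppose that $W$ is local. Then (L.1) and Lemma 3.2 give $W(f,h)=(f,Jh)$ for $f,h\in\mathcal D$. By Eqs. (2.1), (2.2) and (5.4),

$$\mathcal L(Jh)=\partial_\mu(K\partial_\mu h+N_\mu h),\qquad N_\mu:=A\,\partial_\mu J+B_\mu J=\partial_\mu K+\Psi_\mu,$$

and therefore

$$(\mathcal L^\star f,Jh)=-Q(f,h)-(\partial_\mu f,N_\mu h).$$

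We add the same identity with $f$ and $h$ interchanged and integrate by parts. Since $J$ and $K$ are symmetric and $\partial_\mu N_\mu=\Phi$, the result is

$$(\mathcal L^\star f,Jh)+(f,J\mathcal L^\star h)+2Q(f,h)=\big(f,\ \Phi h+(\Psi_\mu-\Psi_\mu^T)\partial_\mu h\big). \tag{5.5}$$

The left side vanishes by Eq. (5.2). Hence $\Phi h+(\Psi_\mu-\Psi_\mu^T)\partial_\mu h=0$ for every $h\in\mathcal D$. At any given point, $h$ and its first derivatives may be prescribed freely, so $\Phi=0$ and $\Psi_\mu=\Psi_\mu^T$. ∎

## 6. Concluding Remarks

We have obtained (I)–(III) from the Banach-Steinhaus theorem, regularization of distributions and elementary properties of Gaussian variables. Two hypotheses of [7] were not needed. One is the continuity in time of the two-point function of the current, whose redundancy Sewell himself noted in [8]. The other is the conditional expectation form of the regression hypothesis. Once the stochastic current is defined by Eq. (2.3), that formula follows from chaoticity and stability. The physical hypotheses that remain, including the existence of the classical limit, are assumptions here just as they are in [7].

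For the Dirichlet space $\mathcal X$, with coefficients smooth up to the boundary, the criterion of Prop. 5.2 is also necessary. The integrations by parts leading to Eq. (5.5) then hold on all of $\mathcal X$. So if $\Phi=0$ and the $\Psi_\mu$ are symmetric, the form $(f,Jh)$ satisfies Eq. (5.2). The last step in the proof of Prop. 5.1 identifies this form with the right side of Eq. (5.3), and hence with $W$.

## Appendix A: Proof of Lemma 3.2

The form $G_0(f,h):=G(f,h)-\int f\cdot Mh$ is local and, by the continuity of $M$, has the value zero at every point. Fix $h\in C_c^\infty(\Omega;\mathbb R^p)$ and $e\in\mathbb R^p$. It suffices to show that the scalar distribution $\Lambda(\varphi):=G_0(\varphi e,h)$ vanishes.

*A mean value property.* Let $Y_0,Y_1,\dots$ be independent random vectors in $\mathbb R^d$ with a common smooth density $\rho$ supported in the unit ball, and put $S=\sum_{n\ge0}2^{-n}Y_n$. Then $S=Y_0+S'/2$, where $S'$ has the law of $S$ and is independent of $Y_0$. Hence $S$ has a smooth density $\phi$ supported in $\{|y|\le2\}$, and the density $\phi^{x,\epsilon}$ of $x+\epsilon S$ satisfies

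$$\phi^{x,\epsilon}=\int\rho(y)\,\phi^{x+\epsilon y,\,\epsilon/2}\,dy.$$

Define $U(x,\epsilon)=\Lambda(\phi^{x,\epsilon})$ whenever the closed ball of centre $x$ and radius $2\epsilon$ lies in $\Omega$. Applying $\Lambda$ to the last identity gives

$$U(x,\epsilon)=\int\rho(y)\,U(x+\epsilon y,\epsilon/2)\,dy. \tag{A.1}$$

The functions $U(\cdot,\epsilon)$ are regularizations of $\Lambda$ and converge to it as $\epsilon\downarrow0$. So we need only prove that $U=0$.

*Nested balls.* Take any $(x_0,\epsilon_0)$ in the domain of $U$, and put $\epsilon_n=2^{-n}\epsilon_0$. By Eq. (A.1), we can choose points $x_n$ successively so that

$$|x_{n+1}-x_n|\le\epsilon_n,\qquad |U(x_{n+1},\epsilon_{n+1})|\ge|U(x_n,\epsilon_n)|. \tag{A.2}$$

The closed balls of centre $x_n$ and radius $2\epsilon_n$ are nested, and so have a common point $z\in\Omega$. The vectors $a_n=(x_n-z)/\epsilon_n$ satisfy $|a_n|\le2$, and we pass to a subsequence along which $a_n\to a$.

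*Scaling about $z$.* Let $\kappa$ be a scalar test function on $\mathbb R^d$ equal to $1$ on $\{|y|\le5\}$, and define

$$f_n(y)=\phi(y-a_n)\,e,\qquad h_n(y)=\kappa(y)\,h(z+\epsilon_ny).$$

Then $\phi^{x_n,\epsilon_n}e=\epsilon_n^{-d/2}(f_n)_{z,\epsilon_n}$, and this function is supported within distance $4\epsilon_n$ of $z$. The function $\epsilon_n^{d/2}(h_n)_{z,\epsilon_n}$ agrees with $h$ within distance $5\epsilon_n$ of $z$. Therefore, by locality, for large $n$,

$$U(x_n,\epsilon_n)=G_0\big((f_n)_{z,\epsilon_n},(h_n)_{z,\epsilon_n}\big).$$

Since $f_n\to\phi(\cdot-a)e$ and $h_n\to\kappa\,h(z)$ as test functions, Lemma 3.1 shows that the right side tends to zero. By Eq. (A.2), this forces $U(x_0,\epsilon_0)=0$. ∎

## Appendix B: Proof of Lemma 4.2

Let $Z$ be any square integrable random variable orthogonal to $H_{[s,t]}$, and put $\ell_u(f)=E(Z\xi_u(f))$. As $H_{[s,t]}$ is closed, it suffices to show that $\ell_t(f)=\ell_s(T^\star_{t-s}f)$.

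By stationarity, $|\ell_u(f)|\le\|Z\|\,W(f,f)^{1/2}$, so the functionals $\ell_u$ are equicontinuous on $\mathcal X$. By Eq. (2.4) and the choice of $Z$,

$$\ell_b(f)-\ell_a(f)=\int_a^b\ell_u(\mathcal L^\star f)\,du\qquad(s\le a\le b\le t).$$

Hence $u\mapsto\ell_u(f)$ is continuous on $[s,t]$ for every $f\in\mathcal X$. In particular the integrand is continuous, so $\ell_u(f)$ is differentiable in $u$, with derivative $\ell_u(\mathcal L^\star f)$.

Now put $f_u=T^\star_{t-u}f$. For $u,u+\delta\in[s,t]$,

$$\frac{\ell_{u+\delta}(f_{u+\delta})-\ell_u(f_u)}{\delta}=\ell_{u+\delta}\Big(\frac{f_{u+\delta}-f_u}{\delta}\Big)+\frac{\ell_{u+\delta}(f_u)-\ell_u(f_u)}{\delta}.$$

As $\delta\to0$, the first term on the right tends to $-\ell_u(\mathcal L^\star f_u)$, by (S) and equicontinuity. The second tends to $\ell_u(\mathcal L^\star f_u)$. Thus $\ell_u(f_u)$ is constant on $[s,t]$, and its values at the two endpoints give the required equality. ∎
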